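\documentclass[oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{axiom}{Axiom}
\newtheorem*{axiomone}{Axiom 1$'$}
\newtheorem*{axiomfive}{Axiom 5$'$}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbf{C}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Loc}{\mathbf{L}}
\newcommand{\Chat}{\widehat{\mathbf{C}}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\FCon}{\mathbf{FCon}}
\newcommand{\Hilb}{\mathbf{Hilb}}
\newcommand{\FHilb}{\mathbf{FHilb}}
\newcommand{\KK}{\mathbb{K}}
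\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1\,\vert\,#2\rangle}
\newcommand{\pair}[2]{\begin{bsmallmatrix}#1\\#2\end{bsmallmatrix}}

\begin{document}
\title[Dagger categories and the operator norm]{Dagger categories and the operator norm\\[1.5ex]\footnotesize Tensor-free axioms for finite-dimensional\\Hilbert spaces and linear contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the categories of finite-dimensional real, complex and quaternionic Hilbert spaces and linear contractions by six independent axioms, none of which involves a tensor product. All six follow directly from the ten axioms for dagger rig categories used by Di~Meglio and Heunen in the real and complex cases. The result solves their open problem about colimits of epimorphisms, and its proof refutes an independence conjecture of Heunen, Kornell and Van der Schaaf. It rests on a characterisation of the unit balls of monotone sequentially complete real C*-categories, which needs neither a separator nor finiteness.
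\end{abstract}
\maketitle

\section{Introduction}

Heunen and Kornell~\cite{HK} showed that a short list of category-theoretic axioms determines the category $\Hilb$ of Hilbert spaces and bounded linear maps. With Van der Schaaf~\cite{HKS}, they did the same for the subcategory $\Con$ of contractions. Di~Meglio and Heunen~\cite{DH} then treated the category $\FCon$ of contractions between finite-dimensional spaces. Their theorem imposes ten axioms on a dagger category with two symmetric monoidal structures, $\otimes$ and $\oplus$, the first distributing over the second.

Three questions were left open. Can the tensor product be discarded, so that quaternionic spaces are covered too~\cite[Section~1]{DH}? Can completeness be expressed by colimits of epimorphisms instead of monomorphisms~\cite[Appendix~A]{DH}? And are the axioms independent, as was conjectured for those of $\Con$~\cite[Section~2]{HKS}?

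For $\Hilb$, the tensor product was removed by Lack and Tobin~\cite{LT}, and in another way by Paseka and Vetterlein~\cite{PV}. There is also a general tensor-free theory of categories resembling $\Hilb$~\cite{DM,DH2}. All of this work starts from biproducts, which $\FCon$ does not have. In~\cite{HKS,DH}, biproducts are obtained by inverting the scalars, and this step depends on the tensor product. A further axiom about morphisms of the form $x^\dagger x$ then identifies the contractions.

Our first contribution is a construction of the linear structure from very little. Dagger equalisers supply a natural endomorphism of the identity functor, which plays the role of $\frac12$. Inverting it alone produces biproducts and additive inverses. It follows that two of the axioms shared by~\cite{HKS} and~\cite{DH} are redundant.

Our second contribution is to recover the norm before the scalars. We use the Minkowski functional of the original category inside its localisation. Every isometry is approximated by compressions of products of projections, and this forces both the triangle inequality and the C*-identity. Completeness then follows from a common weakening of the two colimit axioms of~\cite{DH}. We thus obtain a C*-category without assuming a separator, and spectral theory identifies the scalars once a simple separator is available.

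Section~\ref{sec:axioms} states the axioms and the main theorem. After that,
\begin{itemize}
\item in Section~\ref{sec:loc}, we embed a category satisfying them in an additive one;
\item in Section~\ref{sec:norm}, we construct the norm;
\item in Section~\ref{sec:cstar}, we characterise unit balls of suitable real C*-categories;
\item in Section~\ref{sec:finite}, we identify the scalars and prove finite dimensionality;
\item in Section~\ref{sec:char}, we characterise $\FCon$, $\Con$, and the category $\FHilb$ of finite-dimensional Hilbert spaces and all linear maps;
\item in Section~\ref{sec:rig}, we restore the tensor product, answering the second question positively and the third negatively.
\end{itemize}
Appendix~\ref{sec:indep} shows that the new axioms are independent.

\section{Axioms}\label{sec:axioms}

All categories are locally small, and our terminology follows~\cite{DH}. In a \emph{dagger category}, each $f\colon X\to Y$ comes with $f^\dagger\colon Y\to X$, subject to $1^\dagger=1$, $(gf)^\dagger=f^\dagger g^\dagger$ and $f^{\dagger\dagger}=f$. We call $f$ \emph{dagger monic} if $f^\dagger f=1$, \emph{dagger epic} if $ff^\dagger=1$, and a \emph{dagger isomorphism} if both hold. A \emph{projection} is a self-adjoint idempotent. It \emph{splits} if it equals $mm^\dagger$ with $m$ dagger monic. An \emph{equivalence} is a full and faithful dagger-preserving functor that is surjective on objects up to dagger isomorphism. The axioms below are invariant under equivalence. The letter $\KK$ stands for $\RR$, $\CC$ or $\HH$ with its usual conjugation.

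Here is the main result.

\begin{theorem}\label{thm:main}
A dagger category is equivalent to $\FCon_\KK$ for some $\KK$ if and only if it satisfies Axioms~\ref{ax:sup}--\ref{ax:fin} below. None of these axioms follows from the other five.
\end{theorem}

For comparison, \cite[Theorem~1]{DH} characterises $\FCon_\RR$ and $\FCon_\CC$ among dagger rig categories $(\D,\otimes,I,\oplus,O)$ by the following conditions.
\begin{itemize}
\item[(D1)] $O$ is terminal.
\item[(D2)] The two injections $i_1,i_2$ into each $X\oplus Y$ are jointly epic.
\item[(D3)] Some $d\colon I\to I\oplus I$ has $i_1^\dagger d\neq0$ and $i_2^\dagger d\neq0$.
\item[(D4)] $I$ is dagger simple.
\item[(D5)] The morphisms $x\otimes y\colon I\otimes I\to X\otimes Y$ are jointly epic.
\item[(D6)] Dagger equalisers exist.
\item[(D7)] Dagger monomorphisms are kernels.
\item[(D8)] Epimorphisms $x,y$ with a common domain satisfy $x^\dagger x=y^\dagger y$ exactly when $y=fx$ for an isomorphism $f$.
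\item[(D9)] Bounded sequential diagrams have colimits.
\item[(D10)] All objects are dagger finite.
\end{itemize}
The terms used here are recalled below. The open problem in~\cite{DH} is whether (D9) may be replaced by
\begin{itemize}
\item[(D9$'$)] Sequential diagrams of epimorphisms have colimits, and componentwise dagger monic transformations between them induce dagger monomorphisms.
\end{itemize}

\subsection{Superposition axiom}
Of the rig structure we keep only the following part.

\begin{definition}
A \emph{sum} on a dagger category $\D$ consists of a zero object $O$, a dagger functor $\oplus\colon\D\times\D\to\D$, and natural dagger isomorphisms $X\oplus O\cong X\cong O\oplus X$.
\end{definition}

Neither associativity nor symmetry is required. Let $i_1$ be the composite of $X\cong X\oplus O$ with $1\oplus0\colon X\oplus O\to X\oplus Y$, define $i_2$ likewise, and put $p_k=i_k^\dagger$. Functoriality, naturality and $O\oplus O\cong O$ give
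\begin{equation}\label{eq:sum}
\begin{gathered}
p_ki_k=1,\qquad p_2i_1=0,\qquad (f_1\oplus f_2)i_k=i_kf_k,\\
f\oplus0=i_1fp_1,\qquad 0\oplus f=i_2fp_2.
\end{gathered}
\end{equation}

\begin{axiom}\label{ax:sup}
For some sum, there is a morphism $d\colon A\to X\oplus X$ with $p_1d=p_2d\neq0$.
\end{axiom}

\subsection{Familiar axioms}
A \emph{dagger equaliser} is a dagger monic equaliser. A non-zero object $I$ is \emph{dagger simple} if all non-zero dagger monomorphisms into it are invertible. It is a \emph{separator} if, for each $X$, the morphisms $I\to X$ are jointly epic.

\begin{axiom}\label{ax:eq}
Dagger equalisers exist.
\end{axiom}

\begin{axiom}\label{ax:aut}
Every automorphism is a dagger isomorphism.
\end{axiom}

\begin{axiom}\label{ax:sep}
There is a dagger simple separator $I$.
\end{axiom}

Axiom~\ref{ax:aut} follows from (D8) by taking $x=1$, and Axiom~\ref{ax:sep} follows from (D4) and (D5). The next lemma is well known (see~\cite{HJ,HKS}).

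\begin{lemma}\label{lem:basic}
In a dagger category with a zero object and dagger equalisers,
\begin{enumerate}
\item if $f^\dagger f=0$ then $f=0$;
\item if $\pi$ is a projection and $m$ is a dagger equaliser of $\pi$ and $1$, then $\pi=mm^\dagger$;
\item every non-zero morphism into a dagger simple object is epic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), $f$ factors through the dagger kernel $k$ of $f^\dagger$, so $f=kk^\dagger f=k(f^\dagger k)^\dagger=0$. For (2), $\pi$ factors through $m$, so $\pi=mm^\dagger\pi=m(\pi m)^\dagger=mm^\dagger$. For (3), if $gf=hf$ and $f\neq0$, then the dagger equaliser of $g$ and $h$ is non-zero, and so invertible.
\end{proof}

We can now see why the conditions of~\cite{DH} imply Axiom~\ref{ax:sup}. Given $d$ as in (D3), the non-zero scalars $a=p_1d$ and $b=p_2d$ commute, because $I$ is a monoidal unit. Both components of $(b\oplus a)d$ therefore equal $ab$, which is non-zero by Lemma~\ref{lem:basic}(3). Example~\ref{ex:words} shows that (D3) itself is too weak when there is no tensor product.

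When no separator is assumed, we use the following form of Axiom~\ref{ax:sup}.

\begin{axiomone}
For some sum, there is a natural transformation $d_X\colon X\to X\oplus X$ such that $p_1d_X$ and $p_2d_X$ are equal and epic for all $X$.
\end{axiomone}

\begin{lemma}\label{lem:natural}
Axioms~\ref{ax:sup}, \ref{ax:eq} and~\ref{ax:sep} imply Axiom~1$'$, for the same sum.
\end{lemma}
\begin{proof}
Let $e_X$ be a dagger equaliser of $p_1,p_2\colon X\oplus X\to X$, and let $q_X=e_Xe_X^\dagger$. For $f\colon X\to Y$, the morphism $(f\oplus f)e_X$ equalises $p_1$ and $p_2$, so
\[(f\oplus f)q_X=q_Y(f\oplus f)q_X.\]
The dagger of the same equation for $f^\dagger$ says that the right side is also $q_Y(f\oplus f)$. Hence $d_X=q_Xi_1$ is natural in $X$, and so is
\[t_X=p_1d_X=p_2d_X=(p_1e_X)(p_1e_X)^\dagger.\]
By Axiom~\ref{ax:sup}, some $p_1e_X$ is non-zero, and then $t_X\neq0$ by Lemma~\ref{lem:basic}(1). Thus $xt_I=t_Xx\neq0$ for some $x\colon I\to X$. So $t_I$ is non-zero, and therefore epic. Finally, if $ft_Y=gt_Y$, then $fyt_I=gyt_I$ for all $y\colon I\to Y$, whence $f=g$.
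\end{proof}

\subsection{Completeness axiom}
A diagram is \emph{sequential} if it has the shape $X_1\to X_2\to\cdots$, and \emph{bounded} if some cocone on it consists of monomorphisms.

\begin{axiom}\label{ax:colim}
Bounded sequential diagrams of epimorphisms have colimits.
\end{axiom}

This follows from (D9), and also from the first half of (D9$'$). To handle spaces of arbitrary dimension, we will occasionally use a stronger version.

\begin{axiomfive}
Bounded directed diagrams of epimorphisms have colimits.
\end{axiomfive}

\subsection{Finiteness axiom}
An object is \emph{dagger finite} if its dagger monic endomorphisms are all invertible. The last axiom is (D10).

\begin{axiom}\label{ax:fin}
All objects are dagger finite.
\end{axiom}

\section{The central localisation}\label{sec:loc}

In this section, $\D$ is a dagger category satisfying Axioms~1$'$ and~\ref{ax:eq}. We adapt the scalar localisation of~\cite{HKS} so that it needs no scalars.

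Put $t=p_1d=p_2d$. Naturality says that $tf=ft$ for all $f$, so the epimorphisms $t_X$ are also monic. After replacing $d$ with $dt^\dagger$, we may assume that $t=t^\dagger$. Let $\Loc$ have the same objects as $\D$, and as morphisms the fractions $f/t^n$ with $f$ in $\D$ and $n\geq0$, where $f/t^m=g/t^n$ if $t^nf=t^mg$. Composition and dagger are given by
\[(g/t^n)(f/t^m)=gf/t^{m+n},\qquad (f/t^n)^\dagger=f^\dagger/t^n.\]
As $t$ is cancellable, these are well defined, and $f\mapsto f/t^0$ identifies $\D$ with a wide dagger subcategory of $\Loc$. We write $f\in\D$ to say that $f$ lies in this subcategory.

\begin{proposition}\label{prop:loc}
The category $\Loc$ has dagger equalisers, and all of its projections lie in $\D$. It also has finite dagger biproducts $\boxplus$, which may be chosen so that $\D$ contains their injections $j_1,j_2$ and is closed under $\boxplus$.
\end{proposition}
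\begin{proof}
The object $O$ is a zero object of $\Loc$. A dagger equaliser of $f$ and $g$ in $\D$ is a dagger equaliser of $f/t^n$ and $g/t^n$ in $\Loc$, since $h/t^k$ equalises the latter pair exactly when $fh=gh$. By Lemma~\ref{lem:basic}(2), each projection of $\Loc$ is then $mm^\dagger$ for a dagger monomorphism $m\in\D$.

For parallel $f,g\in\D$, let $f*g=d^\dagger(f\oplus g)d$. Naturality and~\eqref{eq:sum} give
\[h(f*g)k=(hfk)*(hgk),\qquad f*0=t^2f=0*f,\qquad (f*g)^\dagger=f^\dagger*g^\dagger.\]
In particular $(tf)*(tg)=t(f*g)$, so
\[f/t^n+g/t^n=(f*g)/t^{n+2}\]
is a well-defined operation on each hom-set of $\Loc$. It has unit $0$, and is preserved by the dagger and by composition on either side. To see that it is associative and commutative, take $a,b,c,e\colon X\to Y$ and let
\[w=(i_1ap_1+i_1bp_2)+(i_2cp_1+i_2ep_2).\]
Expanding $(p_1+p_2)w(i_1+i_2)$ in the two possible orders yields
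\[(a+b)+(c+e)=(a+c)+(b+e).\]
As in the Eckmann--Hilton argument, $c=0$ gives associativity and $a=e=0$ gives commutativity.

Now $i_1p_1+i_2p_2$ is a projection on $X\oplus Y$. Split it by $m\colon X\boxplus Y\to X\oplus Y$ in $\D$, and put $j_k=m^\dagger i_k$. Then $mj_k=i_k$, and
\[j_k^\dagger j_k=1,\qquad j_2^\dagger j_1=0,\qquad j_1j_1^\dagger+j_2j_2^\dagger=1.\]
These are the equations of a dagger biproduct. For $f,g\in\D$, comparing matrix entries shows that $f\boxplus g=m^\dagger(f\oplus g)m\in\D$.
\end{proof}

We use matrix notation for morphisms between biproducts. In~\cite{HK,LT}, additive inverses are derived from the assumption that dagger monomorphisms are kernels. That assumption is superfluous.

\begin{lemma}\label{lem:neg}
A dagger category with finite dagger biproducts and dagger equalisers is additive. Hence each dagger monomorphism $m$ in it is a kernel of $1-mm^\dagger$.
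\end{lemma}
\begin{proof}
Let $e$ be a dagger equaliser of the morphisms $r=[\,1\ 1\ 0\,]$ and $s=[\,0\ 0\ 1\,]$ from $X\boxplus X\boxplus X$ to $X$, and let $[\,a\ b\ c\,]$ be the first row of $\pi=ee^\dagger$. The columns $[\,1\ 0\ 1\,]^\dagger$ and $[\,0\ 1\ 1\,]^\dagger$ equalise $r$ and $s$, so $\pi$ fixes them. Also $\pi r^\dagger=\pi s^\dagger$. Therefore
\[a+c=1,\qquad b+c=0,\qquad a+b=c.\]
It follows that $1+3b=(a+b)+c+2b=2(b+c)=0$.
\end{proof}

The next lemma is due to Di~Meglio~\cite{DM}. We include the short proof.

\begin{lemma}\label{lem:graph}
In a dagger category with finite dagger biproducts and dagger equalisers, $1+x^\dagger x$ is invertible for each morphism $x$, and the hom-sets are $\QQ$-vector spaces.
\end{lemma}
\begin{proof}
The column $\pair{1}{x}$ is an equaliser of $xj_1^\dagger$ and $j_2^\dagger$. So it equals $mu$ with $m$ dagger monic and $u$ invertible, and $1+x^\dagger x=u^\dagger u$. Taking $x$ to be a column of identities shows that all positive integers are invertible.
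\end{proof}

The \emph{graph projection} of $x$ is
\[\gamma(x)=\begin{bmatrix}1\\x\end{bmatrix}(1+x^\dagger x)^{-1}\begin{bmatrix}1&x^\dagger\end{bmatrix}.\]
By Proposition~\ref{prop:loc}, for every $x$ in $\Loc$,
\begin{equation}\label{eq:graph}
\gamma(x)\in\D\qquad\text{and}\qquad(1+x^\dagger x)^{-1}=j_1^\dagger\gamma(x)j_1\in\D.
\end{equation}
If $0<k<n$ and $x$ is a column of $k(n-k)$ entries $1/k$, then $(1+x^\dagger x)^{-1}=k/n$. Hence $\D$ is closed under multiplication by rationals in $[0,1]$.

\section{The norm}\label{sec:norm}

From now on, $\D$ satisfies Axioms~1$'$, \ref{ax:eq}, \ref{ax:aut} and~\ref{ax:colim}. Let $\C$ be the wide dagger subcategory of $\Loc$ consisting of the positive rational multiples of morphisms of $\D$. For $f$ in $\C$, define
\[\norm f=\inf\{r\in\QQ\mid r>0\text{ and }f/r\in\D\}.\]
Clearly $\norm{gf}\leq\norm g\norm f$, $\norm{f^\dagger}=\norm f$, and $\norm{rf}=r\norm f$ for rational $r>0$. Also $\norm f\leq1$ if $f\in\D$, and $f\in\D$ if $\norm f<1$. We aim to show that this is a norm whose closed unit ball is $\D$.

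The main tool is von Neumann's observation~\cite[Chapter~V]{vN} that a slowly turning sequence of projections carries a vector to an orthogonal one with almost no loss of length. It has a purely algebraic form.

\begin{lemma}\label{lem:zeno}
For each $\varepsilon>0$, there are rationals $s_1,\dots,s_n$ and $r\in(1-\varepsilon,1]$ such that
\[j_2^\dagger\,\gamma(s_nu)\cdots\gamma(s_1u)\,j_1=ru\]
for each dagger monomorphism $u$ of a $\QQ$-linear dagger category with dagger biproducts.
\end{lemma}
\begin{proof}
Take angles $0=\theta_0<\dots<\theta_n<\pi/2$ with rational tangents $s_k=\tan\theta_k$. As $u^\dagger u=1$,
\[\gamma(s_ku)\begin{bmatrix}1\\s_{k-1}u\end{bmatrix}=\frac{1+s_ks_{k-1}}{1+s_k^2}\begin{bmatrix}1\\s_ku\end{bmatrix}.\]
So the equation holds for the rational number
\[r=s_n\prod_{k=1}^n\frac{1+s_ks_{k-1}}{1+s_k^2}=\sin\theta_n\prod_{k=1}^n\cos(\theta_k-\theta_{k-1}).\]
When each $\theta_k$ is close to $k\pi/2n$, this is close to $\cos^n(\pi/2n)$, which tends to $1$.
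\end{proof}

\begin{proposition}\label{prop:seminorm}
Each hom-set of $\C$ is a $\QQ$-vector space on which $\norm{\cdot}$ is a seminorm.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:zeno} and~\eqref{eq:graph}, every dagger monomorphism $u$ of $\Loc$ lies in $\C$ and has $\norm u\leq1$. The case $u=-1$ shows that $\C$ is closed under negation and that $\norm{-f}=\norm f$.

Let $f,g\in\D$ be parallel, and let $r=k/n\in[0,1]$. Let $h\in\D$ be the biproduct of $kn$ copies of $f$ and $n^2-kn$ copies of $g$. On any object, the column $u$ with $n^2$ entries $1/n$ is dagger monic. Hence $rf+(1-r)g=u^\dagger hu$ lies in $\C$ and has seminorm at most $1$. Rescaling gives $af+bg\in\C$ and $\norm{af+bg}\leq a+b$ for all positive rationals $a$ and $b$. The triangle inequality follows.
\end{proof}

Axiom~\ref{ax:colim} enters only through the next lemma. The idea of encoding a monotone sequence by the diagram of its successive ratios comes from~\cite{DH}, and was extended to endomorphisms of arbitrary objects in~\cite{DH2}.

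\begin{lemma}\label{lem:colim}
Let $g_n\colon X\to X$ be isomorphisms of $\C$ such that $g_{n+1}g_n^{-1}\in\D$ for all $n$ and $\sup_n\norm{g_n^{-1}}<\infty$. Then $\C$ has an isomorphism $c\colon X\to Z$ such that, for each $b\colon X\to Y$ in $\C$,
\[bg_n^{-1}\in\D\text{ for all }n\quad\iff\quad bc^{-1}\in\D.\]
\end{lemma}
\begin{proof}
The morphisms $g_{n+1}g_n^{-1}$ form a sequential diagram of epimorphisms in $\D$. Its cocones are the families $(bg_n^{-1})$ that lie in $\D$, where $b$ is in $\C$. A small rational $r>0$ gives a cocone $(rg_n^{-1})$ of monomorphisms, so there is a colimit cocone $(cg_n^{-1})$. Thus $b$ satisfies the left condition exactly when $b=vc$ for some $v\in\D$, and this $v$ is unique. Taking $b=r$ shows that $c$ is split monic in $\C$. Uniqueness, after rescaling, shows that $c$ is epic in $\C$. Hence $c$ is invertible.
\end{proof}

\begin{proposition}\label{prop:ball}
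A morphism $f$ of $\C$ lies in $\D$ if and only if $\norm f\leq1$, and is zero if and only if $\norm f=0$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:colim} to $g_n=1+1/n$ on the domain of $f$. It gives an isomorphism $c$ such that $\norm b\leq1$ exactly when $bc^{-1}\in\D$. The case $b=c$ shows that $\norm c\leq1$. The case $b=c^\dagger c$ then shows that $c^\dagger\in\D$, and so $c\in\D$. Thus $\norm f\leq1$ implies $f=(fc^{-1})c\in\D$.

If $\norm f=0$, then $\norm{1+f^\dagger f}\leq1$. By the first part and~\eqref{eq:graph}, $1+f^\dagger f$ is a self-adjoint automorphism in $\D$. By Axiom~\ref{ax:aut}, its square is $1$. So the column $x$ with entries $f$, $f$ and $f^\dagger f$ satisfies $x^\dagger x=2f^\dagger f+(f^\dagger f)^2=0$. Lemma~\ref{lem:basic}(1), applied in $\Loc$, gives $f=0$.
\end{proof}

\section{Recovering a C*-category}\label{sec:cstar}

A \emph{real C*-category} is a dagger category whose hom-sets are real Banach spaces, with bilinear composition and linear dagger, such that
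\[\norm{gf}\leq\norm g\norm f,\qquad\norm{f^\dagger f}=\norm f^2,\qquad 1+f^\dagger f\text{ is invertible}.\]
Its \emph{unit ball} is the wide subcategory of morphisms of norm at most $1$. We consider only real C*-categories with finite dagger biproducts.

The real Gelfand--Naimark theorem~\cite{In,Pa} says that a unital real Banach $*$-algebra satisfying these conditions is isometrically $*$-isomorphic to a closed $*$-algebra of operators on a real Hilbert space. Applied to the endomorphism algebra of a biproduct, it lets us treat the morphisms between finitely many objects as operators. In particular, self-adjoint endomorphisms have a continuous functional calculus and a partial order with the usual properties. For example, if $g$ is invertible, then
\begin{equation}\label{eq:order}
\norm{bg^{-1}}\leq1\quad\iff\quad b^\dagger b\leq g^\dagger g.
\end{equation}
The category is \emph{monotone sequentially complete} if each decreasing sequence of self-adjoint endomorphisms that has a lower bound has an infimum. It is \emph{monotone complete} if the same holds for nets.

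\begin{theorem}\label{thm:cstar}
A dagger category satisfies Axioms~1$'$, \ref{ax:eq}, \ref{ax:aut} and~\ref{ax:colim} if and only if it is isomorphic to the unit ball of a monotone sequentially complete real C*-category with finite dagger biproducts in which projections split. It moreover satisfies Axiom~5$'$ if and only if this C*-category can be taken to be monotone complete.
\end{theorem}

\subsection{From the axioms to the unit ball}
Let $\Chat$ be obtained from $\C$ by completing each hom-set in its norm. The hom-sets of $\Chat$ are real Banach spaces. Composition and the dagger extend by continuity, and the dagger biproducts of $\C$ are also ones of $\Chat$.

\begin{lemma}\label{lem:chat}
The category $\Chat$ is a real C*-category.
\end{lemma}
\begin{proof}
Let $x=\lim x_n$ with $x_n$ in $\C$, and put $a_n=1+x_n^\dagger x_n$. By~\eqref{eq:graph}, $\norm{a_n^{-1}}\leq1$, so $\norm{a_n^{-1}-a_m^{-1}}\leq\norm{a_m-a_n}$. Hence $a_n^{-1}$ converges to an inverse of $1+x^\dagger x$. Moreover $\gamma(x)=\lim\gamma(x_n)$ has norm at most $1$. By Lemma~\ref{lem:zeno}, so does every dagger monomorphism of $\Chat$.

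If $\norm{x^\dagger x}<1$, the binomial series gives a self-adjoint $y$ with $y^2=1-x^\dagger x$. Then $\pair xy$ is dagger monic, so $\norm x\leq1$. Rescaling gives $\norm x^2\leq\norm{x^\dagger x}$ for all $x$. The reverse inequality is submultiplicativity.
\end{proof}

\begin{lemma}\label{lem:inf}
Let $g_n\colon X\to X$ be isomorphisms of $\C$ with $g_1^\dagger g_1\geq g_2^\dagger g_2\geq\dots\geq1$ in $\Chat$. Then $\inf g_n^\dagger g_n$ exists in $\Chat$ and belongs to $\C$.
\end{lemma}
\begin{proof}
By~\eqref{eq:order} and Proposition~\ref{prop:ball}, Lemma~\ref{lem:colim} applies. It gives $c$ in $\C$ such that, for all $b$ in $\C$ with domain $X$,
\[b^\dagger b\leq g_n^\dagger g_n\text{ for all }n\quad\iff\quad b^\dagger b\leq c^\dagger c.\]
Taking $b=c$ and $b=1$ shows that $c^\dagger c$ is a lower bound and that $c^\dagger c\geq1$.

Let $a$ be another lower bound in $\Chat$, and suppose first that $a\geq0$. For rational $\varepsilon>0$, approximate $a^{1/2}$ to find $b$ in $\C$ with $\norm{b^\dagger b-a}\leq\varepsilon$. Then $b^\dagger b\leq(1+\varepsilon)^2g_n^\dagger g_n$ for all $n$, so
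\[a-\varepsilon\leq b^\dagger b\leq(1+\varepsilon)^2c^\dagger c.\]
Hence $a\leq c^\dagger c$. For general $a$, the lower bound $(1-s)c^\dagger c+sa$ is positive when $s>0$ is small. It is therefore at most $c^\dagger c$, and again $a\leq c^\dagger c$.
\end{proof}

\begin{proposition}\label{prop:complete}
We have $\C=\Chat$, and this category is monotone sequentially complete. Under Axiom~5$'$, it is monotone complete.
\end{proposition}
\begin{proof}
If $h\geq1$ in $\Chat(X,X)$, then $h^{1/2}=1+y^2$ for some self-adjoint $y$. So $h^{1/2}$ is a limit of morphisms $1+x^\dagger x$ with $x$ in $\C$, and these are invertible in $\C$ by~\eqref{eq:graph}. Given $a\geq1$ in $\Chat(X,X)$, we may therefore choose isomorphisms $g_n$ of $\C$ with
\[\norm{g_n^\dagger g_n-(a+3\cdot2^{-n})}\leq2^{-n}.\]
Then $a+2^{1-n}\leq g_n^\dagger g_n\leq a+2^{2-n}$, so $g_n^\dagger g_n$ decreases and has infimum $a$. By Lemma~\ref{lem:inf}, $a$ is in $\C$. Subtracting integers shows that $\C$ contains all self-adjoint endomorphisms of $\Chat$. Every $f$ is an entry of the self-adjoint matrix $\begin{bsmallmatrix}0&f^\dagger\\f&0\end{bsmallmatrix}$, so $\C=\Chat$.

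A decreasing sequence $a_n$ with a lower bound may be translated so that $a_n\geq1$. Lemma~\ref{lem:inf} with $g_n=a_n^{1/2}$ then gives its infimum. Under Axiom~5$'$, Lemmas~\ref{lem:colim} and~\ref{lem:inf} hold for nets by the same proofs, using the diagram of the morphisms $g_kg_j^{-1}$ for $j\leq k$.
\end{proof}

\subsection{From the unit ball to the axioms}
For the converse we need three facts. The first two are standard for complex C*-algebras (see~\cite{SW}). The third is a form of Douglas' lemma~\cite{Do}, of which a general categorical version appears in~\cite{DM}.

\begin{lemma}\label{lem:monotone}
Consider a monotone sequentially complete real C*-category with finite dagger biproducts.
\begin{enumerate}
\item If $a_n$ decreases with infimum $a$, then $x^\dagger a_nx$ has infimum $x^\dagger ax$. The same holds for nets if the category is monotone complete.
\item For each $f$, there is a projection $e$ such that $fx=0$ exactly when $ex=x$.
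\item We have $b^\dagger b\leq g^\dagger g$ exactly when $b=vg$ for some $v$ with $\norm v\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we may assume that $a=0$. The infimum of $a_n\boxplus0$ lies between $0$ and each $a_n\boxplus0$. So it has the form $b\boxplus0$ with $0\leq b\leq a_n$, and thus vanishes. For $w_\pm=\begin{bsmallmatrix}1&\pm x\\0&1\end{bsmallmatrix}$, the maps $h\mapsto w_\pm^\dagger hw_\pm$ are order isomorphisms, so both sequences $w_\pm^\dagger(a_n\boxplus0)w_\pm$ decrease to $0$. Infima of decreasing sequences are additive, so their average $a_n\boxplus x^\dagger a_nx$ also has infimum $0$. Any lower bound $c$ of $x^\dagger a_nx$ therefore satisfies $0\boxplus c\leq0$. The argument for nets is identical.

For (2), let $a_n=(1+nf^\dagger f)^{-1}$ and $e=\inf a_n$, so that $0\leq e\leq1$. As $fef^\dagger\leq fa_nf^\dagger\leq1/n$, we have $fe=0$. If $fx=0$, then $a_nx=x$, so $x^\dagger(1-e)x=0$ by (1), and hence $ex=x$. The case $x=e$ shows that $e$ is a projection. We call it the \emph{kernel projection} of $f$.

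For (3), suppose that $b^\dagger b\leq g^\dagger g$. Let $f$ be the column with entries $b$ and $(g^\dagger g-b^\dagger b)^{1/2}$, and let $x_\pm=\pair{g}{\pm f}$. Then $x_+^\dagger x_-=0$, so the kernel projection $e$ of $x_+^\dagger$ satisfies $ex_+=0$ and $ex_-=x_-$. Hence $(1-2e)\pair g0=\pair0f$. As $\norm{1-2e}\leq1$, a matrix entry of $1-2e$ serves as $v$. The other direction is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cstar}]
Propositions~\ref{prop:loc}, \ref{prop:ball} and~\ref{prop:complete} and Lemma~\ref{lem:chat} give one direction. Conversely, consider such a unit ball. The biproduct restricts to a sum on it, and $d=\pair{1/2}{1/2}$ verifies Axiom~1$'$. Splitting the kernel projection of $f-g$ gives a dagger equaliser of $f$ and $g$. An automorphism $u$ satisfies $1\leq u^\dagger u\leq1$ by~\eqref{eq:order}, which is Axiom~\ref{ax:aut}.

Now take any sequential diagram of epimorphisms, with composites $g_n\colon X_1\to X_n$, and let $a=\inf g_n^\dagger g_n$. As the $g_n$ are epic, cocones $(b_n)$ correspond, via $b=b_1$, to morphisms $b$ that factor through every $g_n$ in the unit ball. By Lemma~\ref{lem:monotone}(3), these are the $b$ with $b^\dagger b\leq a$. Let $e$ be the kernel projection of $a^{1/2}$, split $1-e$ as $mm^\dagger$, and put $c=m^\dagger a^{1/2}$. Then $c^\dagger c=a$. If $wc=0$, then $mw^\dagger=emw^\dagger=0$, so $c$ is epic. By Lemma~\ref{lem:monotone}(3) again, each such $b$ factors uniquely through $c$ in the unit ball. So $c$ determines a colimit. In the monotone complete case, the same argument applies to a directed diagram, after restricting to the indices above a fixed one.
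\end{proof}

\section{Scalars and finite dimensionality}\label{sec:finite}

Assume now that $\D$ satisfies Axioms~\ref{ax:sup}--\ref{ax:colim}. By Lemma~\ref{lem:natural}, the preceding sections apply, so $\D$ is the unit ball of $\C$. Rescaling shows that $I$ is a separator in $\C$ too.

\begin{proposition}\label{prop:scalars}
The real $*$-algebra $\C(I,I)$ is isomorphic to $\RR$, $\CC$ or $\HH$.
\end{proposition}
\begin{proof}
It is non-zero, and it has no zero divisors by Lemma~\ref{lem:basic}(3). If a self-adjoint element had two points in its spectrum, the functional calculus would produce zero divisors. So all self-adjoint elements are real. For $a\neq0$, both $a^\dagger a$ and $aa^\dagger$ are then non-zero reals, so $a$ is invertible. Also
\[a^2-(a+a^\dagger)a+a^\dagger a=0\]
is a quadratic equation with real coefficients. By Frobenius' theorem, an algebraic real division algebra is $\RR$, $\CC$ or $\HH$. If $a\neq0$ is purely imaginary, then $a^2$ is real but $a$ is not, so the equation forces $a^\dagger=-a$. The dagger is thus conjugation.
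\end{proof}

Write $\KK=\C(I,I)$ and $HX=\C(I,X)$. Then $HX$ is a right $\KK$-vector space with inner product $\ip xy=x^\dagger y$. It is a Hilbert space because $x^\dagger x=\norm x^2$ and $\C(I,X)$ is complete. Postcomposition makes $H\colon\C\to\Hilb_\KK$ a faithful $\RR$-linear dagger functor.

\begin{lemma}\label{lem:positive}
A self-adjoint $a\in\C(X,X)$ is positive if $x^\dagger ax\geq0$ for all $x\in HX$. Consequently $f\in\D$ if and only if $Hf$ is a contraction.
\end{lemma}
\begin{proof}
Let $a_-$ be the negative part of $a$. For $x=a_-y$, we get $0\leq x^\dagger ax=-y^\dagger a_-^3y$. So $a_-^{3/2}y=0$ for all $y\in HX$, and hence $a_-=0$. For the second claim, take $a=1-f^\dagger f$.
\end{proof}

\begin{proposition}\label{prop:full}
Every bounded linear map $T\colon HX\to HY$ with separable range is in the image of $H$. Under Axiom~5$'$, the functor $H$ is full.
\end{proposition}
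\begin{proof}
Let $P$ be the projection onto the closure of the range of $T$, and let $(y_k)$ be a finite or countable orthonormal basis of that closure. Define morphisms of $\C$ by
\[z_k=\begin{bmatrix}T^\dagger y_k\\y_k\end{bmatrix}\colon I\to X\boxplus Y,\qquad a_n=\sum_{k\leq n}z_kz_k^\dagger.\]
For $w=\pair xy\in H(X\boxplus Y)$,
\[w^\dagger a_nw=\sum_{k\leq n}\lvert\ip{y_k}{Tx+y}\rvert^2\leq(1+\norm T^2)\norm w^2.\]
By Lemma~\ref{lem:positive}, the increasing sequence $a_n$ is bounded, so it has a supremum $a$. Lemma~\ref{lem:monotone}(1), applied to $-a_n$, gives $w^\dagger aw=\norm{Tx+Py}^2$. Put $f=j_2^\dagger aj_1$. Subtracting the value at $\pair x{-y}$ from the value at $\pair xy$ yields
\[\operatorname{Re}\ip y{fx}=\operatorname{Re}\ip{Py}{Tx}=\operatorname{Re}\ip y{Tx}\]
for all $x$ and $y$. Hence $Hf=T$. Under Axiom~5$'$, the same argument applies to a basis of any size, using the net of finite partial sums.
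\end{proof}

We can now use a shift operator, as in~\cite[Section~6]{DH}, where the idea is credited to Kornell. Here the shift comes from Proposition~\ref{prop:full}, so no colimit of dagger monomorphisms is needed.

\begin{proposition}\label{prop:fhilb}
If $X$ is dagger finite, then $HX$ is finite dimensional. Under Axiom~\ref{ax:fin}, the functor $H$ is an equivalence $\C\to\FHilb_\KK$.
\end{proposition}
\begin{proof}
Suppose that $HX$ contains an infinite orthonormal sequence $(x_k)$. Let $S$ be the isometry that sends $x_k$ to $x_{k+1}$ and fixes the orthogonal complement of the sequence. Then $S-1$ has separable range, so $S=Hs$ for some $s$. By faithfulness, $s^\dagger s=1\neq ss^\dagger$. As $s\in\D$, the object $X$ is not dagger finite.

Under Axiom~\ref{ax:fin}, all ranges are therefore separable, so $H$ is full. It sends the biproduct of $n$ copies of $I$ to a space of dimension $n$.
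\end{proof}

\section{Characterising \texorpdfstring{$\FCon$, $\Con$ and $\FHilb$}{FCon, Con and FHilb}}\label{sec:char}

It remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\D$ satisfies the axioms, then the equivalence of Proposition~\ref{prop:fhilb} restricts to an equivalence $\D\to\FCon_\KK$ by Lemma~\ref{lem:positive}. Conversely, $\FCon_\KK$ is the unit ball of $\FHilb_\KK$, so it satisfies Axioms~\ref{ax:sup}, \ref{ax:eq}, \ref{ax:aut} and~\ref{ax:colim} by Theorem~\ref{thm:cstar}. The space $\KK$ is a dagger simple separator, and isometric endomorphisms of finite-dimensional spaces are surjective. Independence is Proposition~\ref{prop:indep}.
\end{proof}

With directed colimits, the models can be listed without assuming finiteness.

\begin{theorem}\label{thm:con}
A dagger category satisfies Axioms~\ref{ax:sup}--\ref{ax:sep} and~5$'$ if and only if it is equivalent to some $\Con_\KK$, or to its full subcategory of spaces of dimension less than some infinite cardinal $\kappa$. It is equivalent to some $\Con_\KK$ if and only if it satisfies Axioms~\ref{ax:sup}--\ref{ax:sep} and has all directed colimits.
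\end{theorem}
\begin{proof}
The listed categories satisfy Axiom~\ref{ax:sep}, and the other axioms by Theorem~\ref{thm:cstar}. Conversely, under these axioms $H\colon\D\to\Con_\KK$ is full and faithful by Lemma~\ref{lem:positive} and Proposition~\ref{prop:full}. The dimensions of the spaces $HX$ include all finite cardinals. They are closed downwards, because $H$ is full and projections split. This proves the first claim.

The categories $\Con_\KK$ have directed colimits~\cite{HKS,DH2}, so it remains to see that the listed subcategories do not. Consider the diagram of inclusions between the spaces $\KK^F$, for finite $F\subseteq\kappa$. The coordinate projections to a fixed $\KK^F$ form a cocone. Each leg of a colimit therefore has a contractive retraction, and so is an isometry. Hence a colimit has dimension at least $\kappa$.
\end{proof}

We also obtain a characterisation of $\FHilb$ of the kind proposed in~\cite[Section~1]{DH}.

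\begin{theorem}\label{thm:fhilb}
A dagger category $\E$ is equivalent to some $\FHilb_\KK$ if and only if it has finite dagger biproducts, it satisfies Axioms~\ref{ax:eq}, \ref{ax:sep} and~\ref{ax:fin}, and the wide subcategory $\D$ generated by its dagger monomorphisms and dagger epimorphisms satisfies Axiom~\ref{ax:colim}.
\end{theorem}
\begin{proof}
A contraction $f$ of Hilbert spaces is a component of the isometry with entries $f$ and $(1-f^\dagger f)^{1/2}$. So $\D=\FCon_\KK$ when $\E=\FHilb_\KK$, and the conditions are necessary.

Conversely, assume the conditions. Lemmas~\ref{lem:basic}, \ref{lem:neg} and~\ref{lem:graph} apply to $\E$. The biproduct restricts to a sum on $\D$, the dagger equalisers restrict to $\D$, and $\D$ contains all projections. So $d=\gamma(1)j_1$ verifies Axiom~1$'$ with $t=\frac12$, and $\Loc$ and $\C$ may be identified with additive subcategories of $\E$. Each morphism $x$ of $\E$ can be written as
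\begin{equation}\label{eq:fraction}
x=ys^{-1},\quad\text{where}\quad y=j_2^\dagger\gamma(x)j_1\in\D\quad\text{and}\quad s=j_1^\dagger\gamma(x)j_1\in\D.
\end{equation}
Hence $I$ is a separator in $\D$, and $\D$ satisfies Axioms~\ref{ax:sup}, \ref{ax:sep} and~\ref{ax:fin}.

For each $f\in\D$, there is a $g$ in $\E$ with $1-f^\dagger f=g^\dagger g$. Indeed, this holds for the generators and is preserved by composition. Applying it to an automorphism $u$ of $\D$ and to $u^{-1}$ gives $1-u^\dagger u=g^\dagger g$ and $u^\dagger u-1=(hu)^\dagger hu$. Adding these equations and using Lemma~\ref{lem:basic}(1) shows that $\pair g{hu}=0$. So Axiom~\ref{ax:aut} holds.

By Proposition~\ref{prop:fhilb}, $\C$ is equivalent to $\FHilb_\KK$. The monic endomorphism $s$ in~\eqref{eq:fraction} is therefore invertible in $\C$, and so $\E=\C$.
\end{proof}

\section{Restoring the tensor product}\label{sec:rig}

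Finally we return to the setting of~\cite{HKS,DH}. A \emph{dagger rig category} has two dagger symmetric monoidal structures $(\otimes,I)$ and $(\oplus,O)$, with natural dagger isomorphisms distributing $\otimes$ over $\oplus$ and $O$ that satisfy Laplaza's coherence conditions~\cite{La}. As in~\cite{DH}, an equivalence of these is an equivalence of dagger categories that is dagger strong monoidal for both structures.

\begin{proposition}\label{prop:redundant}
Let $\D$ be a dagger rig category that satisfies (D1), (D3) and (D6), and whose unit $I$ is a dagger simple separator. Then (D2) and (D7) hold, and $\otimes$ extends to a biadditive functor on $\Loc$.
\end{proposition}
\begin{proof}
We saw in Section~\ref{sec:axioms} that Axioms~\ref{ax:sup} and~1$'$ hold for the sum $\oplus$, so Section~\ref{sec:loc} applies. If $m$ is dagger monic in $\D$, then the projection $1-mm^\dagger$ lies in $\D$ and has kernel $m$. This is (D7).

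As $t_Xx=xt_I$ for all $x\colon I\to X$, the morphism $t_X$ is multiplication by the scalar $t_I$. Hence $t_{X\otimes Y}=t_X\otimes1=1\otimes t_Y$ and $t_{X\oplus Y}=t_X\oplus t_Y$, and the dagger rig structure extends to $\Loc$. Let $\Delta_X$ be the composite
\[X\cong X\otimes I\xrightarrow{\ 1\otimes(d_I/t)\ }X\otimes(I\oplus I)\cong X\oplus X.\]
It is natural, and $p_1\Delta=p_2\Delta=1$. So the operation $f\diamond g=\Delta^\dagger(f\oplus g)\Delta$ has unit $0$ and is preserved by composition. It follows that $j_1\diamond j_2=\pair11$, and then that $f\diamond g=[\,f\ g\,](j_1\diamond j_2)=f+g$. By coherence, the distributor identifies $1_A\otimes\Delta_X$ with $\Delta_{A\otimes X}$. Hence $A\otimes-$ preserves addition, and by symmetry so does $-\otimes A$.

In particular, the functor $f\mapsto f\oplus f$ is additive, being isomorphic to $-\otimes(I\oplus I)$. Apply it to $1=j_1j_1^\dagger+j_2j_2^\dagger$ on $X\boxplus Y$. This gives
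\begin{align*}
1_{X\oplus Y}&=\sum_{k=1}^2(j_1\oplus j_2)^\dagger(j_kj_k^\dagger\oplus j_kj_k^\dagger)(j_1\oplus j_2)\\
&=(1\oplus0)+(0\oplus1)=i_1p_1+i_2p_2.
\end{align*}
So $X\oplus Y$ is itself a biproduct in $\Loc$, and (D2) follows.
\end{proof}

Conditions (D2) and (D7) are axioms (4) and (9) of~\cite{HKS}, and the hypotheses of Proposition~\ref{prop:redundant} follow from the other axioms there. The conjecture in~\cite[Section~2]{HKS} that those axioms are independent is therefore false.

\begin{theorem}\label{thm:rig}
A dagger rig category is equivalent to the dagger rig category $\FCon_\RR$ or $\FCon_\CC$ if and only if it satisfies (D1), (D3) and Axioms~\ref{ax:eq}--\ref{ax:fin}, with the monoidal unit as $I$.
\end{theorem}
\begin{proof}
Necessity is clear from Theorem~\ref{thm:main}. Conversely, that theorem gives an equivalence $H\colon\D\to\FCon_\KK$. The endomorphisms of a monoidal unit commute, so $\KK\neq\HH$. By Proposition~\ref{prop:redundant} and its proof, both monoidal structures extend to $\C$, where $\oplus$ is the dagger biproduct. So $H$ is dagger strong monoidal for $\oplus$.

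For $\otimes$, the hom-functor $H$ has its canonical lax monoidal structure, which sends $(x,y)$ to the composite of $I\cong I\otimes I$ with $x\otimes y$. This map is biadditive, respects scalars and multiplies inner products. It thus induces an isometry $HX\otimes HY\to H(X\otimes Y)$. If $(x_k)$ and $(y_l)$ are orthonormal bases of $HX$ and $HY$, then $\sum x_kx_k^\dagger=1$ and $\sum y_ly_l^\dagger=1$. By biadditivity, $\sum(x_k\otimes y_l)(x_k\otimes y_l)^\dagger=1$, so the isometry is surjective.
\end{proof}

As $\FCon$ satisfies (D9$'$)~\cite[Appendix~A]{DH}, this solves the open problem.

\begin{corollary}
The characterisation of $\FCon$ in~\cite[Theorem~1]{DH} remains true when (D9) is replaced by (D9$'$), or merely by the first half of (D9$'$).
\end{corollary}

\appendix

\section{Independence of the axioms}\label{sec:indep}

This appendix completes the proof of Theorem~\ref{thm:main} and explains the form of Axiom~\ref{ax:sup}.

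\begin{proposition}\label{prop:indep}
For $k=1,\dots,6$, the $k$th dagger category below satisfies all of Axioms~\ref{ax:sup}--\ref{ax:fin} except Axiom~$k$:
\begin{enumerate}
\item finite sets and partial injections;
\item finite sets and relations;
\item $\FHilb_\CC$;
\item $\FCon_\CC\times\FCon_\CC$;
\item natural numbers and contractive matrices of real algebraic numbers;
\item $\Con_\CC$.
\end{enumerate}
\end{proposition}
\begin{proof}
None is equivalent to any $\FCon_\KK$. Indeed, (1), (2) and (5) have countable hom-sets, and the others visibly fail the corresponding axiom. By the first part of Theorem~\ref{thm:main}, it therefore suffices to verify the five remaining axioms in each case.

In (1) and (2), a monomorphism induces an injection of power sets that preserves unions. By counting, monic endomorphisms and monic epimorphisms are thus bijections. This gives Axioms~\ref{ax:aut}, \ref{ax:colim} and~\ref{ax:fin}, as the morphisms of a bounded diagram are monic. A singleton is a dagger simple separator. In (1), the dagger equaliser of two partial injections is the subset where they agree or are both undefined. In (2), disjoint union and its diagonal relation verify Axiom~\ref{ax:sup}.

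In (3), monic epimorphisms are again invertible, which gives Axiom~\ref{ax:colim}, and the other axioms are clear. In (4), the axioms hold componentwise. In (5), the Gram--Schmidt process stays within the real algebraic numbers and so provides dagger equalisers; the other axioms hold as in $\FCon_\RR$. Case (6) is part of Theorem~\ref{thm:con}.
\end{proof}

In Theorem~\ref{thm:main}, the condition $p_1d=p_2d\neq0$ cannot be weakened to $p_1d\neq0\neq p_2d$, even if the sum is symmetric monoidal.

\begin{example}\label{ex:words}
Consider matrices whose entries are finite formal sums of words in two letters $\alpha$ and $\beta$. Words multiply by concatenation, and the dagger transposes a matrix and reverses its words. Keep those matrices in which no occurrence of a word is a suffix of another occurrence in the same column, or a prefix of another occurrence in the same row. They form a dagger category on the natural numbers. Block sum is a symmetric monoidal sum on it, and $d=\pair\alpha\beta$ has two non-zero components.

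If a word $w$ occurs in $h_{kl}$, then the words of $(fh)_{il}$ ending in $w$ are exactly those of $f_{ik}w$. So $fh=gh$ if and only if $f$ and $g$ have the same $k$th column whenever the $k$th row of $h$ is non-zero. Hence coordinate inclusions provide dagger equalisers. Each column of a split monomorphism contains the empty word, which is then alone in its row and column. This gives Axioms~\ref{ax:aut} and~\ref{ax:fin}, and shows that the separator $1$ is dagger simple.

Let $\ell(f)$ be the total length of the words in $f$. Monomorphisms have no zero columns, and epimorphisms have no zero rows. So a cocone of monomorphisms $a_n$ on a sequence of epimorphisms $f_n$ satisfies
\[\ell(a_n)=\ell(a_{n+1}f_n)\geq\ell(a_{n+1})+\ell(f_n).\]
Eventually $\ell(f_n)=0$, and then the monic epimorphism $f_n$ is a permutation matrix. Thus Axiom~\ref{ax:colim} holds as well. The hom-sets are countable, so this category is not equivalent to any $\FCon_\KK$.
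\end{example}

\end{document}
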